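\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\gld}{gl.dim}
\DeclareMathOperator{\HH}{HH}
\newcommand{\p}{\mathbf{P}}
\newcommand{\bp}{\overline{\mathbf{P}}}
\newcommand{\oP}{\overline{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
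\newcommand{\C}{\mathcal{C}}

\title{When are all silted algebras tilted?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the finite dimensional hereditary algebras $H$, over any field, for which the endomorphism algebra of every 2-term silting complex is tilted. For a path algebra this happens precisely when (i) each vertex which is neither a sink nor a source has only two neighbours, and (ii) no two such vertices are joined by multiple arrows. For the proof we identify a factor algebra of $H$, of global dimension at most two, which is derived equivalent to a given silted algebra $B$. Its relations are certain paths, and these paths count the third extensions between simple $B$-modules. In particular, every strictly shod algebra over an algebraically closed field is derived equivalent to a monomial algebra of global dimension two.
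\end{abstract}

\maketitle

\section*{Introduction}

Tilted algebras, the endomorphism algebras of tilting modules over hereditary algebras, go back to Happel and Ringel \cite{hr}. They have global dimension at most two, and each of their indecomposable modules has projective or injective dimension at most one. Coelho and Lanzilotta \cite{cl} called an algebra with the latter property \emph{shod}. A shod algebra has global dimension at most three, and it is \emph{strictly shod} if this value is attained. Reiten and Skowro\'nski \cite{rs} characterized strictly shod algebras by the shape of their Auslander--Reiten quivers.

Silting theory gives a common source for the two classes. An algebra is \emph{silted} if it is the endomorphism algebra of a 2-term silting complex over a hereditary algebra $H$. Buan and Zhou \cite{bz2} proved that, over an algebraically closed field, a connected algebra is silted if and only if it is tilted or strictly shod. This leaves the question of which hereditary algebras actually produce strictly shod algebras.

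The answer has been known for some families. Zhang and Liu \cite{zl} showed that the quivers of type $\mathbb{A}$ and $\widetilde{\mathbb{A}}$ produce none, and the silted algebras of two quivers of type $\mathbb{A}$ were classified in \cite{xyz}. On the other hand, a strictly shod algebra already appears in type $\mathbb{D}_4$. The closest earlier work is the recent preprint \cite{st}. There a silting complex is studied through the two sets of vertices $L$ and $R$ which we use below. It is shown that the endomorphism algebra is tilted if there is no path from $L$ to $R$, and three classes of quivers are given whose silted algebras are all tilted.

We answer the question for all finite dimensional hereditary algebras. Let $\p$ be a 2-term silting complex over $H$, with endomorphism algebra $B$. The set $L$ records the shifted projective summands of $\p$, and $R$ records the projective summands. Let $A$ be obtained from $H$ by killing all paths from $L$ to $R$. Then $\p$ induces a tilting complex over $A$ whose endomorphism algebra is still $B$. We compute the minimal projective resolutions of the simple $A$-modules, and find that $B$ is tilted exactly when $A$ is hereditary. This is a condition on paths, and one can decide from the quiver of $H$ whether some $\p$ violates it.

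The algebra $A$ coincides with the factor algebra in the silting theorem of Buan and Zhou \cite{bz1}, and the derived equivalence can also be deduced from their results; see Remark~\ref{rem:bz}. Our contribution is the homological description of $A$ and the resulting criterion and classification.

Section~1 fixes notation and contains the statements. The algebra $A$ is studied in Section~2, and it is compared with $B$ in Section~3. The classification is proved in Section~4. Section~5 gives some consequences for Dynkin types and for strictly shod algebras.

\section{Background and main results}

Let $k$ be a field. Algebras are finite dimensional over $k$ and need not be connected. Modules are finitely generated right modules, and $D=\Hom_k(-,k)$.

Let $\Lambda$ be an algebra. A complex $\p$ in $K^b(\proj\Lambda)$, concentrated in degrees $-1$ and $0$, is \emph{2-term silting} if $\Hom(\p,\p[1])=0$ and $\thick\p=K^b(\proj\Lambda)$. It is \emph{tilting} if also $\Hom(\p,\p[-1])=0$. We will use the following known facts.

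\begin{itemize}
\item[(S1)] The number of non-isomorphic indecomposable summands of $\p$ equals the number of simple $\Lambda$-modules \cite{ai}. Hence, if $\p$ and $\p\oplus\mathbf{X}$ are both 2-term silting, then $\mathbf{X}\in\add\p$.
\item[(S2)] The classes $\T(\p)=\{X\mid\Hom(\p,X[1])=0\}$ and $\F(\p)=\{Y\mid\Hom(\p,Y)=0\}$ form a torsion pair in $\md\Lambda$. The category
\[\C(\p)=\{\mathbf{X}\in D^b(\Lambda)\mid \Hom(\p,\mathbf{X}[m])=0\text{ for }m\neq0\}\]
is the heart of a $t$-structure, and $(\F(\p)[1],\T(\p))$ is a torsion pair in it. The functor $\Hom(\p,-)$ is an equivalence $\C(\p)\to\md\End(\p)$. See \cite{hkm} and \cite[Section~2]{bz1}.
\item[(S3)] If the torsion-free class of a torsion pair in $\md\Lambda$ is functorially finite, then the pair equals $(\T(\p),\F(\p))$ for some 2-term silting complex $\p$. See \cite{sma,air}, and \cite{dij} for arbitrary fields.
\item[(S4)] For objects $U,V$ in the heart $\C$ of a $t$-structure, the natural map $\Ext^m_\C(U,V)\to\Hom(U,V[m])$ is bijective for $m=1$ and injective for $m=2$ \cite{bbd}.
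\end{itemize}

From now on, $H$ is a basic hereditary algebra with a complete set $\{e_i\}_{i\in Q_0}$ of primitive orthogonal idempotents. Let $P_i=e_iH$, with top $S_i$, and let $I_i$ be the injective envelope of $S_i$. Write
\[\rad P_i\cong\bigoplus_j P_j^{a_{ij}},\qquad I_j/S_j\cong\bigoplus_i I_i^{a'_{ij}}.\]
Thus $a_{ij}$ and $a'_{ij}$ are the dimensions of $\Ext^1_H(S_i,S_j)$ over $\End(S_j)$ and over $\End(S_i)$, respectively.

Let $Q$ be the quiver with vertex set $Q_0$ and $a_{ij}$ arrows from $i$ to $j$. It is acyclic, and $P_ie_j\neq0$ if and only if there is a path from $i$ to $j$. If there is an arrow $i\to j$, then $j$ is an \emph{out-neighbour} of $i$ and $i$ is an \emph{in-neighbour} of $j$. The arrow is \emph{simple} if $a_{ij}=a'_{ij}=1$. A vertex is \emph{inner} if it is neither a sink nor a source. When $H$ is a path algebra, with paths composed from left to right, we have $H=kQ$, and an arrow is simple if no other arrow is parallel to it.

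For $J\subseteq Q_0$ put $e_J=\sum_{j\in J}e_j$, $P_J=e_JH$ and $H_J=H/H(1-e_J)H$. Then $\md H_J$ is a Serre subcategory of $\md H$. So $\Ext^1$ is the same in the two categories, and $H_J$ is hereditary, with the same numbers $a_{ij}$ and $a'_{ij}$ for $i,j\in J$.

Let $\p$ be a basic 2-term silting complex over $H$, and put
\[L=L(\p)=\{i\mid P_i[1]\in\add\p\},\qquad R=R(\p)=\{i\mid P_i\in\add\p\}.\]
Since $H$ is hereditary, $\p\cong M\oplus P_L[1]$ in $D^b(H)$ for a module $M$. The condition $\Hom(\p,\p[1])=0$ says that
\begin{equation}\label{eq:rigid}
\Ext^1_H(M,M)=0\quad\text{and}\quad Me_L=0.
\end{equation}
In particular, $L$ and $R$ are disjoint and there is no path from $R$ to $L$.

\begin{definition}
A vertex is \emph{free} if it lies outside $L\cup R$. A \emph{bridge} of $\p$ is a path
\[\ell\to r_1\to\cdots\to r_m\to v\]
in $Q$, with $m\geq1$, such that $\ell\in L$, $v\in R$ and all $r_i$ are free.
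\end{definition}

Put $B=\End(\p)$. For $i\in L\cup R$, let $\Sigma_i$ be the simple $B$-module associated with the summand $P_i[1]$ or $P_i$ of $\p$. Finally, put
\[I=He_LHe_RH,\qquad A=H/I.\]
We have $I\subseteq\rad H$, so the $S_i$ are also the simple $A$-modules.

\begin{theorem}\label{main1}
With this notation, the following hold.
\begin{itemize}
\item[(a)] We have $\gld A\leq2$, and $A$ is hereditary if and only if $\p$ has no bridge.
\item[(b)] The complex $\p\otimes_HA$ is a 2-term tilting complex over $A$ with endomorphism algebra $B$. In particular, $A$ and $B$ are derived equivalent.
\item[(c)] We have $\gld B\leq3$. For $\ell\in L$ and $v\in R$ there is an isomorphism
\[\Ext^3_B(\Sigma_\ell,\Sigma_v)\cong\Ext^2_A(S_\ell,S_v).\]
The dimension of the right-hand side over $\End(S_v)$ is the number of bridges from $\ell$ to $v$. For all other pairs of simple $B$-modules, $\Ext^3_B$ vanishes.
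\item[(d)] If $\p$ has no bridge, then $B$ is tilted. Otherwise $\gld B=3$, and $B$ is not tilted.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main2}
The endomorphism algebras of all 2-term silting complexes over $H$ are tilted if and only if both of the following conditions hold.
\begin{itemize}
\item[(i)] Each inner vertex has exactly one in-neighbour and exactly one out-neighbour.
\item[(ii)] Each arrow between two inner vertices is simple.
\end{itemize}
\end{theorem}

Being tilted is a Morita invariant, so it is enough to consider basic complexes.

\section{A factor algebra of global dimension at most two}

We keep the notation of Section~1, and begin with an observation on projective modules.

\begin{lemma}\label{lem:trace}
Let $N$ be a projective $H$-module. Then $Ne_RH$ belongs to $\add P_R$ and contains the image of every map $M\to N$.
\end{lemma}

\begin{proof}
The module $Ne_RH$ is projective, since $H$ is hereditary. It is a quotient of a direct sum of copies of $P_R$, hence a summand of such a sum.

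Let $M'$ be an indecomposable summand of $M$ with a non-zero map to $N$. The image is projective, so $M'$ is isomorphic to it. Then $M'\cong P_v$ for some $v\in R$, and the image lies in $Ne_RH$.
\end{proof}

Write $\oP_i=P_i/P_iI$ for the indecomposable projective $A$-modules, and put $K_i=\oP_ie_RA$. For $v\in R$ we have $P_ve_L=0$, so $\oP_v=P_v$. If $i\notin L$, then $P_ie_L=(\rad P_i)e_L$, and hence $P_iI=(\rad P_i)I$. Therefore
\begin{equation}\label{eq:rad}
\rad\oP_i\cong\bigoplus_j\oP_j^{\,a_{ij}}\qquad\text{for }i\notin L.
\end{equation}

\begin{lemma}\label{lem:K}
Let $i$ be a free vertex. Then $K_i\subseteq\rad\oP_i$ and $K_i\cong\bigoplus_{v\in R}P_v^{c_{iv}}$, where $c_{iv}$ is the number of paths from $i$ to $v$ all of whose vertices except the last are free.
\end{lemma}

\begin{proof}
Since $i\notin R$, we have $K_i=(\rad\oP_i)e_RA$. By \eqref{eq:rad}, this is isomorphic to $\bigoplus_jK_j^{a_{ij}}$. For $j\in R$ we have $K_j=P_j$. For $j\in L$ we have $K_j=0$, because $e_LAe_R=0$. The formula follows by induction on the maximal length of a path starting at $i$.
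\end{proof}

\begin{proposition}\label{prop:res}
If $i\notin L$, then $S_i$ has projective dimension at most one over $A$. If $\ell\in L$, then $S_\ell$ has a minimal projective resolution
\[0\to\bigoplus_{v\in R}P_v^{b_{\ell v}}\to\bigoplus_{j\notin R}\oP_j^{\,a_{\ell j}}\to\oP_\ell\to S_\ell\to0\]
over $A$, where $b_{\ell v}$ is the number of bridges from $\ell$ to $v$.
\end{proposition}

\begin{proof}
The first statement follows from \eqref{eq:rad}.

For $\ell\in L$ we have $P_\ell I=P_\ell e_RH=(\rad P_\ell)e_RH$. Also, $P_jI\subseteq P_je_RH$ for every $j$. It follows that
\[\rad\oP_\ell\cong\bigoplus_j\left(P_j/P_je_RH\right)^{a_{\ell j}}\cong\bigoplus_j\left(\oP_j/K_j\right)^{a_{\ell j}}.\]
The term $\oP_j/K_j$ is zero for $j\in R$, and equals $\oP_j$ for $j\in L$. For free $j$, Lemma~\ref{lem:K} shows that $K_j\to\oP_j$ is its minimal projective resolution. Finally, $\sum_{j\text{ free}}a_{\ell j}c_{jv}=b_{\ell v}$.
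\end{proof}

This proves Theorem~\ref{main1}(a) and the dimension formula in Theorem~\ref{main1}(c). By induction on length we also get the following.

\begin{corollary}\label{cor:vanish}
Let $X$ and $Y$ be $A$-modules. If $Ye_L=0$ or $Xe_R=0$, then $\Ext^2_A(Y,X)=0$.
\end{corollary}

\section{A derived equivalence}

Let $\bp=\p\otimes_HA$, which is a 2-term complex of projective $A$-modules. Note that $MI=0$ by \eqref{eq:rigid}, so $M$ is an $A$-module. Put $\oP_L=e_LA$.

\begin{proposition}\label{prop:tilt}
We have $\bp\cong M\oplus\oP_L[1]$ in $D^b(A)$. The complex $\bp$ is tilting, and $-\otimes_HA$ induces an algebra isomorphism $B\cong\End(\bp)$.
\end{proposition}

\begin{proof}
As a left $H$-module, $I$ is generated by $e_LI$. Since $Me_L=0$, we get $M\otimes_HI=0$. Hence $\Tor_1^H(M,A)=0$, which proves the first statement.

Let $K=P_LI=P_Le_RH$. By Lemma~\ref{lem:trace}, we have $K\in\add P_R\subseteq\add\p$. The unit of the adjunction between induction and restriction fits into a triangle
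\[K[1]\to\p\to\bp\to K[2]\]
in $D^b(H)$. Since $\Hom(\p,K[m])=0$ for $m>0$, the maps
\[\Hom_{D^b(H)}(\p,\p[m])\to\Hom_{D^b(H)}(\p,\bp[m])\cong\Hom_{D^b(A)}(\bp,\bp[m])\]
are bijective for all $m\geq0$. These are the maps induced by $-\otimes_HA$. So $B\cong\End(\bp)$ and $\Hom(\bp,\bp[1])=0$.

By the first statement, $\Hom(\bp,\bp[-1])\cong\Hom_H(M,\oP_L)$. In the exact sequence
\[\Hom_H(M,P_L)\to\Hom_H(M,\oP_L)\to\Ext^1_H(M,K),\]
the first map is zero by Lemma~\ref{lem:trace}, and the last term is zero by \eqref{eq:rigid}. Thus $\Hom(\bp,\bp[-1])=0$.

Finally, $H\in\thick\p$ implies $A\in\thick\bp$.
\end{proof}

By Rickard's theorem \cite{ric}, there is a triangle equivalence $D^b(A)\simeq D^b(B)$ taking $\bp$ to $B$. This proves Theorem~\ref{main1}(b).

\begin{remark}\label{rem:bz}
For a 2-term silting complex $\p$ over any algebra $\Lambda$, Buan and Zhou construct a 2-term silting complex $\mathbf{Q}$ over $\End(\p)$ and an epimorphism $\Lambda\to\End(\mathbf{Q})$. Its kernel consists of the endomorphisms of $\Lambda$ which factor through a map from $\add\p$ to $\add\p[-1]$; see \cite[Section~4]{bz1}. For $\Lambda=H$ this kernel is $I$, by Lemma~\ref{lem:trace}. Moreover, the results on splitting and separating complexes in \cite[Section~5]{bz1} imply that $\mathbf{Q}$ is tilting in this case. This gives another proof that $A$ and $B$ are derived equivalent.
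\end{remark}

The derived equivalence restricts to an equivalence $\C(\bp)\simeq\md B$. We identify these two categories, so that
\[\Ext^m_B(U,V)=\Hom_{D^b(A)}(U,V[m]).\]
By (S2), each simple object of $\C(\bp)$ is either an $A$-module $X\in\T(\bp)$, or of the form $Y[1]$ with $Y\in\F(\bp)$.

\begin{lemma}\label{lem:simples}
Let $X$ and $Y$ be $A$-modules.
\begin{itemize}
\item[(a)] For $\ell\in L$, we have $\Sigma_\ell\cong Y_\ell[1]$ for a module $Y_\ell$ which has $S_\ell$ as a submodule and satisfies $(Y_\ell/S_\ell)e_L=0$. If $Y[1]$ is any other simple object, then $Ye_L=0$.
\item[(b)] For $v\in R$, the object $\Sigma_v$ is a module $X_v$ with top $S_v$ and with $(\rad X_v)e_R=0$. If $X$ is any other simple object, then $Xe_R=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ be a simple object, and let $\mathbf{Z}$ be an indecomposable summand of $\bp$. Then $\mathbf{Z}$ is projective in $\C(\bp)$. So $\Hom(\mathbf{Z},U)$ vanishes unless $U$ is the top of $\mathbf{Z}$, in which case it is a simple $\End(\mathbf{Z})$-module. For $\ell\in L$ and $v\in R$ we have
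\[\Hom(\oP_\ell[1],Y[1])=Ye_\ell,\quad\Hom(P_v,X)=Xe_v,\quad\Hom(\oP_\ell[1],X)=0=\Hom(P_v,Y[1]).\]
It follows that $\Sigma_\ell=Y_\ell[1]$, where $Y_\ell$ has exactly one composition factor indexed by $L$, namely $S_\ell$. Likewise $\Sigma_v=X_v$ has exactly one composition factor indexed by $R$, namely $S_v$. The statements on the other simple objects follow as well. It remains to locate these two composition factors.

Since $Me_\ell=0$, we have $S_\ell\in\F(\bp)$, so $S_\ell[1]\in\C(\bp)$. As $\bp$ is a 2-term complex, $\Hom(\bp,(\rad\oP_\ell)[2])=0$. Hence $\oP_\ell[1]\to S_\ell[1]$ is an epimorphism in $\C(\bp)$. So $\Sigma_\ell$ is a quotient of $S_\ell[1]$, which gives a non-zero map $S_\ell\to Y_\ell$.

Let $X'\subseteq X_v$ be the image of a non-zero map $P_v\to X_v$. Both $P_v$ and $X_v$ lie in $\T(\bp)$, and so do their quotients $X'$ and $X_v/X'$. Hence $X'$ is a non-zero subobject of $X_v$ in $\C(\bp)$. Therefore $X'=X_v$, and the top of $X_v$ is $S_v$.
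\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(c)]
Let $U$ and $V$ be simple objects of $\C(\bp)$, and let $m\geq3$. Since $\gld A\leq2$, the space $\Hom(U,V[m])$ vanishes unless $m=3$, $U=Y[1]$ and $V=X$ for modules $X$ and $Y$. In that case it equals $\Ext^2_A(Y,X)$. In particular, $\gld B\leq3$.

By Corollary~\ref{cor:vanish} and Lemma~\ref{lem:simples}, this space is zero unless $Y=Y_\ell$ and $X=X_v$ for some $\ell\in L$ and $v\in R$. The same two results give $\Ext^2_A(Y_\ell/S_\ell,-)=0$ and $\Ext^2_A(-,\rad X_v)=0$. As $\Ext^3_A=0$, we obtain
\[\Ext^2_A(Y_\ell,X_v)\cong\Ext^2_A(S_\ell,X_v)\cong\Ext^2_A(S_\ell,S_v).\]
The dimension of the last space was computed in Proposition~\ref{prop:res}.
\end{proof}

The next lemma is known, see \cite{bz2,st}. We include a proof which works over any field.

\begin{lemma}\label{lem:tilted}
The endomorphism algebra of a 2-term tilting complex over a hereditary algebra $\Lambda$ is tilted.
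\end{lemma}

\begin{proof}
Write the complex as $\mathbf{T}=N\oplus N'[1]$, where $N$ is a module and $N'$ is projective. Then $\Hom_\Lambda(N,N')=0$.

Let $\F_0$ be the additive closure of the indecomposable submodules of $N'$. It consists of projective modules and is closed under submodules. Let $\T_0$ be the additive closure of all other indecomposable modules. The image of a map to an object of $\F_0$ lies in $\F_0$, and is therefore a summand of the source. So $\Hom_\Lambda(\T_0,\F_0)=0$, and $(\T_0,\F_0)$ is a split torsion pair. Note that $N\in\T_0$ and $N'\in\F_0$.

The class $\F_0$ has finitely many indecomposable objects. By (S3), the torsion pair comes from a 2-term silting complex $\p_0$. By (S1) and (S2), we have $\C(\p_0)\simeq\md\Lambda_0$, where $\Lambda_0=\End(\p_0)$ has as many simple modules as $\Lambda$.

Since $\Lambda$ is hereditary and $\Ext^1_\Lambda(\F_0,\T_0)=0$, we have $\Hom(U,V[2])=0$ for all $U,V\in\T_0\cup\F_0[1]$. Hence the same holds for all $U,V\in\C(\p_0)$, and $\Lambda_0$ is hereditary by (S4).

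The object $\mathbf{T}$ lies in $\C(\p_0)$, where it has no self-extensions by (S4). By (S1), it has as many non-isomorphic indecomposable summands as $\Lambda_0$ has simple modules. So it is a tilting $\Lambda_0$-module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(d)]
If there is no bridge, then $A$ is hereditary by (a). So $B$ is tilted, by (b) and Lemma~\ref{lem:tilted}. If there is a bridge, then $\gld B=3$ by (c), whereas tilted algebras have global dimension at most two.
\end{proof}

\section{The classification}

By Theorem~\ref{main1}(d), it remains to decide when some 2-term silting complex over $H$ has a bridge. We first show that conditions (i) and (ii) of Theorem~\ref{main2} prevent this.

\begin{proposition}\label{prop:suff}
If (i) and (ii) hold, then no 2-term silting complex over $H$ has a bridge.
\end{proposition}

\begin{proof}
Suppose that $\ell\to r_1\to\cdots\to r_m\to v$ is a bridge of $\p=M\oplus P_L[1]$. All $r_i$ are inner vertices. By (i), the only neighbours of $r_i$ are its two neighbours on this path. By (ii), the arrows $r_i\to r_{i+1}$ are simple. Hence $\rad P_{r_i}\cong P_{r_{i+1}}$ for $i<m$, and $\rad P_{r_m}\cong P_v^a$ for some $a\geq1$. We obtain an exact sequence
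\begin{equation}\label{eq:unis}
0\to P_v^a\to P_{r_1}\to N\to0,
\end{equation}
where $N$ is uniserial with composition factors $S_{r_1},\dots,S_{r_m}$, from top to socle.

Put $J=Q_0\setminus L$. The vertex $r_1$ has no in-neighbour in $J$. For $i>1$, the only in-neighbour of $r_i$ is $r_{i-1}$, and $a'_{r_{i-1}r_i}=1$. By induction, the injective envelope of $S_{r_i}$ over $H_J$ has length $i$. Therefore $N$ is the injective envelope of $S_{r_m}$ over $H_J$. Since $M$ is an $H_J$-module, $\Ext^1_H(M,N)=0$.

We also have $\Ext^1_H(M,P_v)=0$, because $P_v\in\add M$. So \eqref{eq:unis} gives $\Ext^1_H(M,P_{r_1})=0$, and it also gives $P_{r_1}e_L=0$. Thus $M\oplus P_{r_1}$ satisfies \eqref{eq:rigid}, and $\p\oplus P_{r_1}$ is silting. By (S1) we get $r_1\in R$, which is a contradiction.
\end{proof}

For the converse we need silting complexes with prescribed free vertices. They are obtained from universal extensions, as in Bongartz's completion \cite{bon}.

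\begin{lemma}\label{lem:exist}
Let $Q_0=L_0\sqcup J\sqcup R_0$, and assume that there is no path from $R_0$ to $L_0$. Assume also that for each $w\in J$, either $P_we_{L_0}\neq0$, or $e_wH_J$ is not an injective $H_J$-module. Then there is a 2-term silting complex $\p$ with $L(\p)=L_0$ and $R(\p)=R_0$.
\end{lemma}

\begin{proof}
Put $N=DH_J$. Choose an exact sequence of $H$-modules
\[0\to P'\to M'\to N\to0\]
with $P'\in\add P_{R_0}$, such that the connecting map $\Hom_H(P',P_{R_0})\to\Ext^1_H(N,P_{R_0})$ is surjective. Then $\Ext^1_H(M',P_{R_0})=0$. Since $\Ext^1_H(N,N)=0$ and $P'$ is projective, we also have $\Ext^1_H(M',N)=0$. Hence $M=M'\oplus P_{R_0}$ satisfies $\Ext^1_H(M,M)=0$. There is no path from $R_0$ to $L_0$, so $Me_{L_0}=0$.

The thick subcategory generated by $M\oplus P_{L_0}[1]$ contains $N$, and hence all $S_w$ with $w\in J$. It also contains $P_i$ for all $i\notin J$. By induction on the maximal length of a path starting at $i$, it contains every $S_i$. So $M\oplus P_{L_0}[1]$ is a 2-term silting complex. Let $\p$ be the basic complex with the same additive closure. Then $L(\p)=L_0$ and $R_0\subseteq R(\p)\subseteq R_0\cup J$.

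Suppose that $w\in J\cap R(\p)$. Then $P_w$ is a summand of $M'$, so $P_we_{L_0}=0$. Moreover, $P'\otimes_HH_J=0$, which gives $M'\otimes_HH_J\cong N$. Hence $e_wH_J$ is a summand of $N$, and so is injective over $H_J$. This contradicts the assumption.
\end{proof}

\begin{proposition}\label{prop:nec}
If (i) or (ii) fails, then some 2-term silting complex over $H$ has a bridge.
\end{proposition}

\begin{proof}
For a vertex $v$, let $Q_{\geq v}$ be the set of end points of paths starting at $v$, including $v$ itself. We distinguish three cases.

\emph{An inner vertex $r$ has two distinct out-neighbours.} Since $Q$ is acyclic, we can name them $u$ and $v$ so that $u\notin Q_{\geq v}$. Let $\ell$ be an in-neighbour of $r$. Put $J=\{r\}$, $R_0=Q_{\geq v}$ and $L_0=Q_0\setminus(J\cup R_0)$. This is a partition of $Q_0$ with no path from $R_0$ to $L_0$, and $\ell,u\in L_0$. Since $P_re_u\neq0$, Lemma~\ref{lem:exist} applies. It gives a complex with the bridge $\ell\to r\to v$.

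\emph{An inner vertex has two distinct in-neighbours.} The functor $\Hom_H(-,H)[1]$ is a duality between the 2-term silting complexes over $H$ and those over $H^{\mathrm{op}}$. It interchanges the sets $L$ and $R$. Passing to $H^{\mathrm{op}}$ also interchanges in-neighbours and out-neighbours. So the duality preserves the existence of a bridge, and we can apply the first case to $H^{\mathrm{op}}$.

\emph{An arrow $r\to s$ between inner vertices is not simple.} Choose arrows $\ell\to r$ and $s\to v$. Put $J=\{r,s\}$, $R_0=Q_{\geq v}$ and $L_0=Q_0\setminus(J\cup R_0)$. Again this is a partition with no path from $R_0$ to $L_0$, and $\ell\in L_0$. The $H_J$-module $e_sH_J=S_s$ is not injective, since $\Ext^1(S_r,S_s)\neq0$. The module $e_rH_J$ has top $S_r$ and socle $S_s^{a_{rs}}$. If it were injective, it would be the injective envelope of $S_s$ over $H_J$, which forces $a_{rs}=a'_{rs}=1$. So Lemma~\ref{lem:exist} applies, and gives a complex with the bridge $\ell\to r\to s\to v$.
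\end{proof}

Theorem~\ref{main2} follows from Theorem~\ref{main1}(d) and Propositions~\ref{prop:suff} and~\ref{prop:nec}.

\section{Some consequences}

\subsection{Dynkin types}
Conditions (i) and (ii) hold for every orientation of $\mathbb{A}_n$ and $\widetilde{\mathbb{A}}_n$, so we recover the theorem of \cite{zl}. For the representation-finite hereditary algebras, Theorem~\ref{main2} reads as follows.

\begin{corollary}
Let $H$ be a connected hereditary algebra of Dynkin type. Then $H$ has a silted algebra of global dimension three exactly in the following cases.
\begin{itemize}
\item[(a)] The type is $\mathbb{D}_n$ or $\mathbb{E}_n$, and the branch vertex is neither a sink nor a source.
\item[(b)] The type is $\mathbb{F}_4$, and the orientation is linear.
\end{itemize}
\end{corollary}

\begin{example}
Let $H=kQ$, where $Q$ has the arrows $\ell\to r$, $u\to r$ and $r\to v$. The complex
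\[\p=P_v\oplus P_u\oplus S_u\oplus P_\ell[1]\]
is silting, with $L=\{\ell\}$ and $R=\{u,v\}$. Its only bridge is $\ell\to r\to v$, and $A$ is the quotient of $kQ$ by this path. There are non-zero maps $P_v\to P_u\to S_u\to P_\ell[1]$, and they exhibit $B$ as the linearly oriented algebra of type $\mathbb{A}_4$ with radical square zero. As Theorem~\ref{main1}(c) predicts, $\Ext^3_B(\Sigma_\ell,\Sigma_v)$ is one-dimensional.
\end{example}

\subsection{Derived equivalence classes}
The algebra $A$ depends only on $H$ and on the pair $(L,R)$. So Theorem~\ref{main1}(b) has the following consequence.

\begin{corollary}
Two 2-term silting complexes over $H$ with the same sets $L$ and $R$ have derived equivalent endomorphism algebras. If $H$ has $n$ simple modules, then its silted algebras lie in at most $3^n$ derived equivalence classes.
\end{corollary}

Now let $H=kQ$, and let $Q^\circ$ be obtained from $Q$ by deleting all arrows from $L$ to $R$. The ideal $I$ is spanned by the paths having a subpath from $L$ to $R$. A minimal such subpath is an arrow or a bridge. Therefore
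\begin{equation}\label{eq:mono}
A=kQ^\circ/(\text{bridges of }\p).
\end{equation}

\begin{corollary}
Over an algebraically closed field, every connected strictly shod algebra is derived equivalent to a monomial algebra of global dimension two.
\end{corollary}

\begin{proof}
Such an algebra is silted by \cite{bz2}. Up to Morita equivalence, it is therefore $\End(\p)$ for a basic 2-term silting complex $\p$ over a path algebra. Since it has global dimension three, $\p$ has a bridge. Now use Theorem~\ref{main1}(a), (b) and \eqref{eq:mono}.
\end{proof}

We end by computing the Hochschild cohomology of $B$. Its vanishing in higher degrees has been studied before, for tilted algebras in \cite{hap} and for strictly shod algebras in \cite{cls}.

\begin{corollary}
Let $H=kQ$, where $Q$ has $n$ vertices, and let $c$ be the number of connected components of $Q^\circ$. For an arrow $\alpha$ of $Q^\circ$, let $\nu(\alpha)$ be the number of paths in $Q^\circ$ which are parallel to $\alpha$ and contain no bridge. Then $\HH^m(B)=0$ for $m\geq2$, and
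\[\dim_k\HH^1(B)=c-n+\sum_{\alpha}\nu(\alpha).\]
\end{corollary}

\begin{proof}
Hochschild cohomology is a derived invariant \cite{ric2}, so we may replace $B$ by $A$. The terms of the minimal projective bimodule resolution of $A$ are determined by the extension groups between its simple modules \cite{hap}. By Proposition~\ref{prop:res} and \eqref{eq:mono}, the cohomology is computed by a complex
\[0\to\bigoplus_{i\in Q_0}e_iAe_i\to\bigoplus_{\alpha\colon i\to j}e_iAe_j\to\bigoplus_{\ell\in L,\ v\in R}(e_\ell Ae_v)^{b_{\ell v}}\to0,\]
where $\alpha$ runs through the arrows of $Q^\circ$. The last sum is zero, because $e_LAe_R=0$. The first two sums have dimensions $n$ and $\sum_\alpha\nu(\alpha)$. The kernel of the first map is the centre of $A$, which has dimension $c$, since $Q^\circ$ is acyclic.
\end{proof}

\end{document}
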